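# One Cut Is Enough: Which Functions Can Be Computed Over the Air

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize, up to polynomial factors, the cost of over-the-air computation of an arbitrary bounded function of $K$ independent inputs. Split the inputs at random between two parties, and let $\Delta_f(c)$ be the least mean squared error when one party reveals $c$ nats to the other. We prove that the function is within mean squared error $(4+\gamma)\Delta_f(c)+\delta$ of a Lipschitz function of $C_\gamma(c/\delta)^C$ sums of locally transformed inputs. The bound is independent of $K$, the input alphabets, and the output dimension, and it requires no smoothness, symmetry, or algebraic structure. This gives a zero-delay, peak-limited scheme for the Gaussian multiple-access channel. Conversely, no block code with power $P$ and $b$ channel uses per sample has distortion below $\Delta_f(\frac b2\log(1+KP))$. The factor $4$ is optimal, and polynomial losses in both $c$ and $1/\delta$ are unavoidable. The same theorem converts random-order streaming algorithms on independent inputs into linear sketches.

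## I. Introduction

In over-the-air computation, a receiver estimates a function $f(S_1,\ldots,S_K)$ of distributed inputs from the superposition

$$
\boldsymbol y=\sum_{k=1}^K\mathscr E_k(S_k)+\boldsymbol z .
$$

The standard design starts from a *nomographic* representation, which expresses $f$ through one or several sums of local terms. When there are few sums and the outer function is stable, the number of channel uses need not grow with $K$.

Razavikia [1] recently showed that such a representation can be forced. For a class of functions of two additive statistics and $K\ge4$, every collection of continuous encoders that is exact over one complex channel use transmits an affine image of those statistics. That result assumes the statistics are given. It leaves open which functions can be computed with few channel uses at all, and how much general codes can gain at finite signal-to-noise ratio.

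There is a simple necessary condition. If the transmitters are split into two groups, one group can send its noisy partial sum to the other, which then simulates the receiver. A function that is cheap over the air is therefore cheap for two parties. This condition looks much too weak to be sufficient, since a party can process half of the inputs jointly and the channel can only add. We prove that, for independent inputs, it is sufficient.

### A. Contributions

- **Encoder characterization:** Theorem 1 turns any two-party protocol for a random cut into a stable nomographic approximation of polynomial size.
- **Gaussian limits:** Theorem 2 bounds the optimal distortion of every bounded function, above and below, by one single-letter quantity. Theorem 3 shows that zero-delay transmission matches any block code to within $\delta$, using a number of channel uses polynomial in $b\log(1+KP)/\delta$.
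- **Sharpness:** Section V shows that the factor $4$, the polynomial losses, and the independence assumption cannot be removed.

### B. Related Work

Codes are known for linear functions [2], nomographic functions [3], [4], and functions of the input histogram [5]. Nomographic approximations can also be sought numerically [6]. These works construct schemes for particular forms of $f$.

The closest structural results come from complexity theory. Szegedy [7] related bounded communication under all partitions to programs over commutative monoids. Feldman et al. [8] converted symmetric streaming algorithms into mergeable summaries. In both cases the merging operation need not be addition. Linear sketches are known to be nearly optimal when the problem already has a group structure: for turnstile streams [9], XOR functions under the uniform distribution [10], and modular updates [11]. In our setting no group is given, so the additive structure must be extracted from $f$. Communication under random partitions was studied in [12].

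Bhangale et al. [13] proved an inverse theorem for the swap norm, which also measures structure across a random cut. It yields correlation with a product function times a low-degree function. We need an approximation of all of $f$, with a number of statistics polynomial in the communication.

Our proof uses the product test of Harrow and Montanaro [14]. It also adapts entropy-based conditioning [15], [16], a duality argument in the spirit of [17], direct-product testing [18], and Chang's lemma [19]. We prove the adapted statements in full.

### C. Paper Organization

Section II gives the model. Sections III and IV state the characterization and the Gaussian limits. Section V gives examples, and Section VI concludes. The main proofs are in the appendices.

### D. Notation

Logarithms are natural. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the $L^2$ norm, and $\|\cdot\|_1$ for the trace norm. We set $\operatorname{mmse}(f\mid Y)=\mathbb E|f-\mathbb E[f\mid Y]|^2$.

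A *message of length $h$* is a map with at most $e^h$ values. A function is *additive* if it is a sum of functions of single inputs. The notation $A\sim_pR$ means that $A$ contains each element of $R$ independently with probability $p$. In a *random $m$-partition*, each node independently chooses one of $m$ blocks uniformly.

Throughout, $c\ge1$ and $0<\delta\le1/2$. In the appendices, *polynomial* means at most $(c/\delta)^{O(1)}$, and $\lesssim$ hides an absolute constant.

## II. System Model

Node $k\in[K]$ observes $S_k$ in a standard Borel space $\Omega_k$. The inputs are independent, with known and possibly different laws. The desired function $f:\prod_k\Omega_k\to\mathbb B$ is measurable, where $\mathbb B$ is the unit ball of a Euclidean space of any dimension.

### A. Codes

A block code handles $n$ independent copies of $S=(S_1,\ldots,S_K)$ with $n'\le bn$ real channel uses:

$$
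\boldsymbol y=\sum_k\boldsymbol x_k+\boldsymbol z,\qquad
\boldsymbol z\sim\mathcal N(0,I_{n'}),\qquad
\mathbb E|\boldsymbol x_k|^2\le n'P .
$$

The codeword $\boldsymbol x_k$ depends on the $n$ inputs of node $k$, on private randomness, and on randomness $U$ shared by all terminals. There is no feedback. Let $D^\star(b,P)$ be the infimum of the per-sample mean squared error (MSE) over all $n$ and all codes.

Let $D_1(b,P)\ge D^\star(b,P)$ be the infimum over deterministic codes with $n=1$ in which every transmitted symbol has magnitude at most $\sqrt P$.

### B. The Cut Distortion

Let $A\sim_{1/2}[K]$ be independent of $S$. One party generates $W$ from $(A,S_A)$, and the other forms an estimate from $(A,W,S_{A^c})$. The *cut distortion* is

$$
\Delta_f(c)=\inf_{I(S_A;W\mid A)\le c}\operatorname{mmse}\bigl(f\mid A,W,S_{A^c}\bigr).
$$

This is a distortion-rate function for a single encoder. In particular, any one-way protocol with messages of length $c$ gives an upper bound on it.

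## III. Encoder Characterization

Call $g$ *nomographic of size $d$* if

$$
g(s)=F\Bigl(\sum_{k=1}^K\phi_k(s_k)\Bigr),
$$

where each $\phi_k:\Omega_k\to[-\frac12,\frac12]^d$ is measurable and $F:\mathbb R^d\to\mathbb B$ is $\mathbb Z^d$-periodic and $d$-Lipschitz.

For such a function, the first party can send its partial sum modulo one, suitably rounded. Hence

$$
\Delta_f\bigl(d\log\lceil d^2/\delta\rceil\bigr)\le(\|f-g\|+\delta)^2 .
$$

Our main result is the converse.

**Theorem 1.** *There is an absolute constant $C$, and for each $\gamma\in(0,1]$ a constant $C_\gamma$, such that the following holds. For every $K$, all independent inputs, every $f$, and all $c\ge1$ and $0<\delta\le1/2$, some nomographic function $g$ of size at most $C_\gamma(c/\delta)^C$ satisfies*

$$
\|f-g\|^2\le(4+\gamma)\Delta_f(c)+\delta .
$$

*Proof.* See Appendices A and B. ∎

The proof finds two kinds of statistics. The first kind oscillates, as parity does. To find these, we decompose $f$ into components that nearly factor on small random sets of nodes. Each component has a phase that is a product of local phases, and a few phases generate almost all of them, up to slowly varying factors. Removing these phases leaves a function that is stable under noise. That function is nearly additive within small blocks, and random projections supply the second kind of statistics.

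**Corollary 1.** *Suppose a randomized algorithm reads the pairs $(k,S_k)$ once, in uniformly random order, with $s\ge1$ bits of memory, and estimates $f$ with MSE $\varepsilon$. Then a linear sketch modulo an integer, of $(s/\delta)^{O(1)}\log(2K)$ bits, achieves MSE at most $5\varepsilon+\delta$.*

*Proof.* Listing $A$ in random order and then $A^c$ in random order gives a uniform order. Sending the memory state shows that $\Delta_f(s)\le\varepsilon$. Apply Theorem 1, and round each $\phi_k$ to multiples of $1/\lceil Kd^2/\delta\rceil$. This changes $g$ by at most $\delta$. Rescale $\delta$. ∎

## IV. Gaussian Estimation Limits

Below, $C$ and $C_\gamma$ may be larger than in Theorem 1.

**Theorem 2.** *For every $f$ and all $b,P>0$,*

$$
D^\star(b,P)\ge\Delta_f\Bigl(\frac b2\log(1+KP)\Bigr). \tag{1}
$$

*If $b\ge C_\gamma(1+1/P)(c/\delta)^C$, then*

$$
D_1(b,P)\le(4+\gamma)\Delta_f(c)+\delta . \tag{2}
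$$

*When $\Omega_k=[-1,1]$, the encoders in (2) can be taken continuous.*

*Proof.* See Appendix C-A. ∎

Fix $P$ and consider any sequence of problems indexed by $K$. By Theorem 2, every fixed positive distortion is achievable with polylogarithmically many channel uses if and only if every fixed positive cut distortion is achievable with polylogarithmic $c$. The same equivalence holds with $K^{o(1)}$ in place of polylogarithmic.

When the starting point is a channel code, the factor $4$ disappears.

**Theorem 3.** *We have $D_1(b',P)\le D^\star(b,P)+\delta$ whenever*

$$
b'\ge\Bigl(1+\frac1P\Bigr)\Bigl(\frac{1+b\log(1+KP)}{\delta}\Bigr)^C .
$$

*Proof.* See Appendix C-B. ∎

## V. Examples and Sharpness

Let node 1 hold a uniform table $\tau\in\{\pm1\}^N$. Let the other inputs determine an event $\mathcal E$ and an index $a\in[N]$ that is uniform given $\mathcal E$.

**Proposition 1.** *For $f=\tau_a\mathbf 1_{\mathcal E}$,*

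$$
D^\star(b,P)\ge\Pr(\mathcal E)\Bigl(1-\frac{b\log(1+P)}N\Bigr).
$$

*This requires only that $\tau$ be independent of the other inputs.*

*Proof.* See Appendix C-C. ∎

In the following examples, $P$ is fixed and $N\to\infty$.

### A. The Factor Four

Let $K=2$, let node 2 hold $a$, and let $\mathcal E$ be certain. Every cut except $A=\{1\}$ is solved by sending $a$ or $\tau_a$, so $\Delta_f(\log N)\le1/4$. But $D^\star\to1$ when $b=o(N)$. Hence $4+\gamma$ cannot be replaced by a constant below $4$, either in (2) or in Theorem 1.

### B. The Loss in $c$

Let $N=2^n$, let $n$ further nodes each hold one bit of $a$, and let $\mathcal E$ be certain. The first party sends its index bits. If it holds the table and lacks at most $n/2+n^{2/3}$ index bits, it also sends all entries consistent with the bits it has. Thus $\Delta_f(c)\to0$ for some $c=N^{1/2+o(1)}$.

Distortion $1/2$ requires $b=\Omega(N)=c^{2-o(1)}$. The exponent of $c$ must therefore be at least $2$.

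### C. The Loss in $1/\delta$

Let $n\ge2$ further nodes hold independent uniform indices in $[N]$. Let $a$ be the first index, and let $\mathcal E$ be the event that all indices agree. The first party sends its indices. If it holds the table and an index, it also sends the entry at that index. Only $A=\{1\}$ fails, so

$$
\Delta_f(1+n\log N)\le2^{-n-1}N^{1-n}.
$$

Given any constant $\kappa$, fix $n$ with $2^{n+1}\ge4\kappa$ and put $\delta=N^{1-n}/4$. Distortion $\kappa\Delta_f(c)+\delta$ then requires $b=\Omega(\delta^{-1/(n-1)})$, although $c=O(\log(1/\delta))$.

### D. Independence

Condition the preceding inputs on $\mathcal E$. The cut distortion is at most $2^{-n-1}$ at $c=1+\log N$, yet distortion $1/2$ requires $b=\Omega(N)$. The characterization therefore fails for dependent inputs.

## VI. Conclusions

For independent inputs, the two-party cost across a random cut determines the cost of over-the-air computation, up to a constant factor in distortion and a polynomial in that cost, $1/\delta$, and $\log K$. Nomographic encoders suffice for every bounded function to this accuracy.

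The exponent given by our proof is large, and its optimal value is open. The encoders depend on the node and on the input laws, and we give no efficient algorithm for finding them. It would also be useful to know whether a shared encoder suffices for symmetric functions of identically distributed inputs.

## Appendix A. Reductions

### A. Finite Alphabets and Cell Projections

Choose finite quantizers of the inputs such that the conditional expectation $f'$ of $f$ satisfies $\|f-f'\|\le\delta$. Each party can resample its inputs from their quantized values, so $\sqrt{\Delta_{f'}(c)}\le\sqrt{\Delta_f(c)}+\delta$. Replacing $f$ by $f'$ thus changes the bound in Theorem 1 by $O(\delta)$.

In Appendices A and B we therefore assume that each $\Omega_k$ is finite and that its law has full support. An operator on functions of $S_A$ acts as the identity on all other variables.

**Lemma 1.** *Let $h=6c/\delta$. For each $A$ there are disjoint subsets of $\Omega_A$, called cells, each of probability at least $e^{-h}$, such that the orthogonal projections $\Pi_A$ onto the spans of their indicators satisfy*

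$$
\varepsilon:=\mathbb E_{A\sim_{1/2}[K]}\|f-\Pi_Af\|^2\le\Delta_f(c)+2\delta .
$$

*Proof.* Take $W$ attaining $\Delta_f(c)$ to within $\delta$, and fix $A$. The strong functional representation lemma [20] gives $Z$ independent of $S$ such that $W$ is a function of $(S_A,Z)$ and, in bits, $H(W\mid Z)\le I+\log_2(I+1)+4$, where $I=I(S_A;W)$. In nats, this implies $H(W\mid Z)\le3I+3$.

For fixed $Z$, the values of $W$ partition $\Omega_A$. By Markov's inequality, the parts of probability below $e^{-h}$ have total probability at most $(3c+3)/h\le\delta$, on average over $A$ and $Z$. Discarding them adds at most $\delta$ to the error. Choose the best $Z$ for each $A$. ∎

The function $\Pi_Af$ takes values in $\mathbb B$. It depends only on $S_{A^c}$ and a message $M_A(S_A)$ of length $2h$.

### B. From Two Parties to Many

The next lemma shows that errors do not accumulate with the number of blocks.

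**Lemma 2.** *Let $m$ be even. For each $m$-partition there are messages $N_1,\ldots,N_m$, one from each block and each of length $O(h^2m^3/\delta^3)$, such that for a random $m$-partition*

$$
\mathbb E\operatorname{mmse}(f\mid N_1,\ldots,N_m)\le4\varepsilon+\delta .
$$

*Proof.* Fix the partition, and let $X_j$ be the inputs in block $j$. Put $\eta=\delta/(3m)$ and $T=\lceil4h/\eta^2\rceil$.

*Step 1: Choose the messages.* Let $\mathsf E_j$ be conditional expectation onto $N_j$, acting on $X_j$. Put $\mathsf E_{<j}=\prod_{i<j}\mathsf E_i$ and $\mathsf Q_j=(1-\mathsf E_j)\mathsf E_{<j}$. The $\mathsf Q_j$ are mutually orthogonal projections, and

$$
\operatorname{mmse}(f\mid N_1,\ldots,N_m)=\sum_j\|\mathsf Q_jf\|^2 .
$$

Choose the $N_j$ in order. Start with constant $N_j$. While appending a message of length $2hT$ reduces $\|\mathsf Q_jf\|^2$ by more than $\eta$, append it. This stops within $1/\eta$ rounds, which gives the stated length.

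*Step 2: Decorrelate two cuts.* Let $J,J'\subset[m]$ have size $m/2$, with $J\cap J'=\{j\}$. We identify them with unions of blocks.

Draw independent copies $x^1,\ldots,x^T$ of $X_{J\setminus j}$ and an independent copy $x'$ of $X_{J'\setminus j}$. Put $Y_t=M_J(x^t,X_j)$ and $Y'=M_{J'}(x',X_j)$. Conditionally on these draws, the chain rule gives

$$
\sum_{t=1}^T I(Y_t;Y'\mid N_j,Y_{<t})\le2h .
$$

We can therefore fix $t$ and $x^1,\ldots,x^{t-1}$ so that the refinement $N'=(N_j,Y_{<t})$ satisfies

$$
\mathbb E_{x,x'}\,I\bigl(M_J(x,X_j);M_{J'}(x',X_j)\mid N'\bigr)\le2h/T. \tag{3}
$$

Define $\mathsf Q'$ like $\mathsf Q_j$, using $N'$. Set $a=\mathsf Q'f$, $a_1=\mathsf Q'\Pi_Jf$, and $a_2=\mathsf Q'\Pi_{J'}f$. Obtain $X'$ from $X$ by resampling each $X_i$, $i<j$, conditionally on $N_i$.

Then $\langle a_1,a_2\rangle$ is the expected covariance of $\Pi_Jf(X)$ and $\Pi_{J'}f(X')$, conditional on $N'$ and on all blocks of $X,X'$ other than $j$. These are $\mathbb B$-valued functions of the two messages in (3). Moreover, $X_{J\setminus j}$ and $X'_{J'\setminus j}$ are independent. Pinsker's inequality gives $|\langle a_1,a_2\rangle|\le\sqrt{4h/T}\le\eta$.

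*Step 3: Sum the errors.* Expanding $\|a-a_1-a_2\|^2\ge0$ gives

$$
\|a\|^2\le\|a-a_1\|^2+\|a-a_2\|^2+2\langle a_1,a_2\rangle .
$$

The stopping rule and $\mathsf Q'\preceq\mathsf Q_j$ now yield

$$
\|\mathsf Q_jf\|^2\le3\eta+\|\mathsf Q_j(f-\Pi_Jf)\|^2+\|\mathsf Q_j(f-\Pi_{J'}f)\|^2 .
$$

Average over $(J,J')$. A uniform $m/2$-subset contains $j$ with probability $1/2$, so

$$
\|\mathsf Q_jf\|^2\le3\eta+4\,\mathbb E_{|J|=m/2}\|\mathsf Q_j(f-\Pi_Jf)\|^2 .
$$

Sum over $j$ and use orthogonality. For a random partition, the union of $m/2$ blocks is a uniform subset of $[K]$, which proves the lemma. ∎

## Appendix B. Proof of Theorem 1

We first obtain an error $\lesssim\varepsilon+\delta$. Part E then improves the constant.

Let $\mathcal H_R=L^2(\Omega_R;\mathbb C)=\bigotimes_{k\in R}\mathcal H_k$, with $\langle a,b\rangle=b^*a$. For $\psi\in\mathcal H_R$ and $B\subseteq R$, write $\rho_B(\psi)=\operatorname{tr}_{R\setminus B}\psi\psi^*$. For unit vectors $\psi\in\mathcal H_R$ and $e\in\mathcal H_B$, define

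$$
\iota_B(\psi)=1-\operatorname{tr}\rho_B(\psi)^2,\qquad
\mathrm d(\psi,e)=\|\psi-ee^*\psi\| .
$$

When $B=R$, $\mathrm d$ is the metric $\sqrt{1-|\langle\psi,e\rangle|^2}$ on lines. For unit $e,e'\in\mathcal H_B$, we use three elementary facts:

- **(F1)** $\mathrm d(\psi,e')\le\mathrm d(\psi,e)+\mathrm d(e,e')$, and $\mathrm d(e,e')\le\|e-e'\|$.
- **(F2)** Some unit $\psi'$ satisfies $\|\psi-e\otimes\psi'\|\le\sqrt2\,\mathrm d(\psi,e)$.
- **(F3)** $\mathrm d(e,e')^2\le2\mathrm d(\psi,e)^2+2\mathrm d(\psi,e')^2$. This holds because $ee^*+e'e'^*$ has norm $1+|\langle e,e'\rangle|$.

We also use two standard matrix inequalities [21]. The first is the quantum Pinsker inequality $D(\rho\|\rho')\ge\frac12\|\rho-\rho'\|_1^2$. The second combines Uhlmann's theorem with the Powers–Størmer inequality: for any $a,b\in\mathcal H_R$, some unitary $\mathsf O$ on $\mathcal H_{R\setminus B}$ satisfies

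$$
\|a-\mathsf Ob\|^2\le\|\rho_B(a)-\rho_B(b)\|_1. \tag{4}
$$

An *ensemble for $R$* is a finite family of weights $w_\xi>0$ and unit vectors $\psi_\xi\in\mathcal H_R$ such that

$$
\sum_\xi w_\xi\psi_\xi\psi_\xi^*=\sum_i\rho_R(f_i),
$$

where the $f_i$ are the coordinates of $f$. Thus $\sum_\xi w_\xi\le1$, and every operator $\mathsf T$ on $\mathcal H_R$ satisfies

$$
\sum_\xi w_\xi\|\mathsf T\psi_\xi\|^2=\|\mathsf Tf\|^2. \tag{5}
$$

The vectors $\Psi(s)=(\sqrt{w_\xi}\,\psi_\xi(s))_\xi$, for $s\in\Omega_R$, have the same Gram matrix as the functions $f(s,\cdot)$. Hence $|\Psi|\le1$, and any observation $Y$ generated from $S_R$ and independent noise satisfies

$$
\operatorname{mmse}(\Psi\mid Y)=\operatorname{mmse}(f\mid Y,S_{R^c}). \tag{6}
$$

We write $\overline{\mathbb E}$ for the weighted sum over $\xi$ followed by expectation over all random sets. We often drop the index $\xi$.

### A. An Ensemble That Nearly Factors

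Let $m=\lceil h/\delta^2\rceil$. Let $B_1,\ldots,B_{2m}$ be a random $2m$-partition, and put $R_j=\bigcup_{i>j}B_i$. The set $V=R_m$ is a uniform subset of $[K]$.

**Lemma 3.** *There are $0\le j<m$ and an ensemble for $R_j$, depending only on $B_1,\ldots,B_j$, such that $\overline{\mathbb E}\,\iota_{B_{j+1}}(\psi)\lesssim\varepsilon+\delta$.*

*Proof. Step 1: Construct successive ensembles.* For $R_0$, use the normalized nonzero coordinates of $f$. Given a member $(w,\psi)$ of the ensemble for $R_j$, take its singular value decomposition $\psi=\sum_i\sqrt{\lambda_i}\,e_i\otimes e_i'$ across $B_{j+1}$ and $R_{j+1}$.

Let $v,v'$ be independent copies of the unit vector $\sum_i\pm\sqrt{\lambda_i}\,e_i'$, with independent uniform signs. Then

$$
\mathbb Evv^*=\rho_{R_{j+1}}(\psi),\qquad
\mathbb E|\langle v,v'\rangle|^2=1-\iota_{B_{j+1}}(\psi). \tag{7}
$$

With probability $1/2$, let $y=v$. Otherwise let $y=(v+\omega v')/\sqrt2$, with $\omega$ uniform in $\{\pm1,\pm\mathrm i\}$. Replace $(w,\psi)$ by the vectors $y/\|y\|$, with weights $w\Pr(y)\|y\|^2$. Since $\mathbb Eyy^*=\mathbb Evv^*$, this gives an ensemble for $R_{j+1}$.

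*Step 2: Find a stage that reveals little.* Put $\varepsilon_V=\|\psi-\Pi_V\psi\|^2$. At each stage $j\le m$, (5) gives $\overline{\mathbb E}\varepsilon_V=\varepsilon$. The density matrix

$$
\Sigma(\psi)=\Pi_V\rho_V(\psi)\Pi_V\oplus\varepsilon_V
$$

is linear in $\psi\psi^*$ and has rank at most $e^h+1$. Its von Neumann entropy is therefore at most $2h$.

For $a,b\in\mathcal H_{R_{j+1}}$, define

$$
\mu_V(a,b)=\operatorname{tr}_{R_{j+1}\setminus V}(\Pi_Va)(\Pi_Vb)^*,\qquad
\beta_V(a,b)=\mu_V(a,b)-\langle a,b\rangle\,\Pi_V\rho_V(\psi)\Pi_V ,
$$

and put $\kappa_V=\mathbb E_y\|\beta_V(y,y)\|_1$. Replacing $\psi$ as in Step 1 lowers the mean entropy by

$$
\mathbb E_y\Bigl[\|y\|^2D\bigl(\Sigma(y/\|y\|)\,\big\|\,\Sigma(\psi)\bigr)\Bigr]\ge\kappa_V^2/2 .
$$

These decreases telescope. Hence some $j<m$ satisfies $\overline{\mathbb E}\kappa_V\le2\sqrt{h/m}\le2\delta$.

Let $V'=B_{j+2}\cup\cdots\cup B_{j+m+1}$. Given $B_1,\ldots,B_{j+1}$, it has the same law as $V$, so the same bounds hold for $\varepsilon_{V'}$ and $\kappa_{V'}$. Also, $V\cup V'=R_{j+1}$.

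*Step 3: Compare the two halves.* Fix the partition and $\psi$. Polarization over $\omega$ gives $\mathbb E\|\beta_V(v,v')\|_1\le4\kappa_V$. Thus

$$
\mathbb E\|\mu_V(v,v')\|_1\le\mathbb E|\langle v,v'\rangle|+4\kappa_V. \tag{8}
$$

Since $y=v$ with probability $1/2$, we also have $\mathbb E\|\mu_{V'}(v,v)-\mu_{V'}(v',v')\|_1\le4\kappa_{V'}$. By (4), there is a unitary $\mathsf O$, depending on $(v,v')$ and acting on $R_{j+1}\setminus V'\subseteq V$, with

$$
\mathbb E\|\Pi_{V'}v-\mathsf O\Pi_{V'}v'\|^2\le4\kappa_{V'} .
$$

Passing through $v$, $\Pi_{V'}v$, $\mathsf O\Pi_{V'}v'$, and $\mathsf Ov'$ gives

$$
\mathbb E\|\Pi_Vv-\mathsf O\Pi_Vv'\|^2\le10\varepsilon_V+10\varepsilon_{V'}+20\kappa_{V'} .
$$

Because $\mathsf O$ acts within $V$, we have $\langle\Pi_Vv,\mathsf O\Pi_Vv'\rangle=\operatorname{tr}[\mathsf O^*\mu_V(v,v')]$. Expanding the last square therefore yields

$$
\mathbb E\|\mu_V(v,v')\|_1\ge1-6\varepsilon_V-5\varepsilon_{V'}-10\kappa_{V'} .
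$$

With (7) and (8), this gives $\iota_{B_{j+1}}(\psi)\lesssim\varepsilon_V+\varepsilon_{V'}+\kappa_V+\kappa_{V'}$. Apply $\overline{\mathbb E}$. ∎

Fix this $j$ and this ensemble. Write $R=R_j$ and $p=1/(2m-j)$. Given $B_1,\ldots,B_j$, we have $B_{j+1}\sim_pR$ and $V\sim_{mp}R$.

### B. Consistent Product Approximations

**Lemma 4.** *Let $\psi\in\mathcal H_R$ be a unit vector, let $0<p\le1/2$, and put $\alpha=\mathbb E_{B\sim_pR}\,\iota_B(\psi)$. There are unit vectors $\chi_k\in\mathcal H_k$ whose products $\chi_I=\bigotimes_{k\in I}\chi_k$ satisfy*

$$
\mathbb E_{I\sim_{p^2}R}\,\mathrm d(\psi,\chi_I)^2\lesssim\alpha .
$$

*Proof. Step 1: Find a product for each set.* The product-test theorem [14, Theorem 1 and Lemma 2] states that, for any unit $e\in\mathcal H_B$, some product of unit vectors $\chi$ satisfies

$$
\mathrm d(e,\chi)^2\le\tfrac{512}{11}\,\mathbb E_{B'\sim_{1/2}B}\,\iota_{B'}(e). \tag{9}
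$$

Let $\mathsf S_B$ swap the $B$-coordinates of two copies of $\mathcal H_R$. Then $\iota_B(\psi)=\langle(1-\mathsf S_B)\psi^{\otimes2},\psi^{\otimes2}\rangle$. The commuting operators $\mathbb E_{B\sim_qR}\mathsf S_B$ have eigenvalues $(1-2q)^t$ with integers $t\ge0$. Hence $\mathbb E_{B\sim_qR}\,\iota_B(\psi)$ is nondecreasing for $q\le1/2$.

Let $e_B$ be a top eigenvector of $\rho_B(\psi)$, with eigenvalue $\lambda$. Then $\mathrm d(\psi,e_B)^2=1-\lambda\le\iota_B(\psi)$. Since $\rho_B(\psi)\succeq\lambda e_Be_B^*$ and $1-\mathsf S_{B'}\succeq0$, every $B'\subseteq B$ satisfies $\lambda^2\iota_{B'}(e_B)\le\iota_{B'}(\psi)$. Consequently,

$$
\iota_{B'}(e_B)\le\iota_{B'}(\psi)+2\iota_B(\psi).
$$

By (9) and (F1), there are products $\chi^B=\bigotimes_{k\in B}\chi^B_k$ with $\mathbb E_B\,\mathrm d(\psi,\chi^B)^2\lesssim\alpha$.

*Step 2: The products agree on overlaps.* Now let $B,B'\sim_pR$ be independent, and put $I=B\cap B'$. Dropping factors from a product cannot increase $\mathrm d(\psi,\cdot)$. For any two products on $I$, we have $\mathrm d(a,b)^2=1-\prod_k(1-\mathrm d(a_k,b_k)^2)$, so

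$$
\tfrac12\min\Bigl\{1,\sum_k\mathrm d(a_k,b_k)^2\Bigr\}\le\mathrm d(a,b)^2\le\min\Bigl\{1,\sum_k\mathrm d(a_k,b_k)^2\Bigr\}. \tag{10}
$$

Together with (F3), this gives

$$
\mathbb E\min\Bigl\{1,\sum_{k\in I}\mathrm d(\chi_k^B,\chi_k^{B'})^2\Bigr\}\lesssim\alpha. \tag{11}
$$

*Step 3: Choose one factor for each node.* Let $\chi_k$ be the center of a smallest closed ball that has mass at least $2/3$ under the law of $\chi_k^{B'}$ given $k\in B'$. For every unit $a$,

$$
\Pr\bigl[\mathrm d(\chi_k^{B'},a)\ge\mathrm d(\chi_k,a)/3\ \big|\ k\in B'\bigr]\ge1/3. \tag{12}
$$

This is trivial if $\mathrm d(\chi_k,a)=0$. If it failed otherwise, the ball of radius $r=\mathrm d(\chi_k,a)/3$ about $a$ would have mass above $2/3$. It would meet the chosen ball, whose radius would be at most $r$. This gives the contradiction $3r\le2r$.

Fix $B$. Put $t_k=\mathrm d(\chi_k,\chi_k^B)^2$ and $\zeta=p\sum_{k\in B}t_k$. Let $X$ be the sum of $t_k$ over those $k\in I$ with $\mathrm d(\chi_k^B,\chi_k^{B'})^2\ge t_k/9$. By (12), $\zeta/3\le\mathbb E_{B'}X\le\zeta$. Also, $\mathbb E_{B'}X^2\le\zeta+\zeta^2$. For $\zeta>0$, Cauchy–Schwarz gives

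$$
\mathbb E_{B'}\min\{1,X\}\ge\mathbb E_{B'}\frac X{1+X}\ge\frac{(\mathbb E_{B'}X)^2}{\mathbb E_{B'}X(1+X)}\ge\frac{\min\{1,\zeta\}}{27}.
$$

Thus (11) implies $\mathbb E_B\min\{1,\zeta\}\lesssim\alpha$. By (10), $\mathbb E_{B'}\,\mathrm d(\chi_I,\chi_I^B)^2\le\min\{1,\zeta\}$. Fact (F1) completes the proof. ∎

### C. Removing the Phases

For a function $L$ of $S_R$, define its noise sensitivity by

$$
\operatorname{NS}_q(L)=\mathbb E_{I\sim_qR}\operatorname{mmse}(L\mid S_{R\setminus I})
=\sum_{J\subseteq R}\bigl(1-(1-q)^{|J|}\bigr)\|L^{=J}\|^2 .
$$

Here $L=\sum_JL^{=J}$ is the orthogonal Hoeffding decomposition. In particular, $\operatorname{NS}_q$ is nondecreasing in $q$.

**Lemma 5.** *There are deterministic $d$ and $q$, with $d$ and $1/q$ polynomial, such that the following holds. Depending only on $B_1,\ldots,B_j$, one can choose an additive $\theta:\Omega_R\to\mathbb R^d$ and vectors $n_\xi\in\{0,\pm1\}^d$ so that*

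$$
L(s)=\mathsf U(\theta(s))^{-1}\Psi(s),\qquad
\mathsf U(\vartheta)=\operatorname{diag}\bigl(e^{2\pi\mathrm i\,n_\xi\cdot\vartheta}\bigr),
$$

*satisfies $\mathbb E\operatorname{NS}_q(L)\lesssim\varepsilon+\delta$.*

*Proof.* A *phase* is a product $u=\prod_{k\in R}u_k(s_k)$ with $|u_k|\equiv1$. Write $u_I=\prod_{k\in I}u_k$.

*Step 1: Replace the products by phases.* Apply Lemma 4 to each $\psi$ in the ensemble. Put $u_k=\chi_k/|\chi_k|$, with value $1$ where $\chi_k=0$. Draw $I\sim_{p/m}V$, so that $I\sim_{p^2}R$.

Let $r_I(s_I)=\|\psi(s_I,\cdot)\|$. By (F2),

$$
\|\chi_I-u_I\|=\bigl\||\chi_I|-1\bigr\|\le\sqrt2\,\mathrm d(\psi,\chi_I)+\|r_I-1\| .
$$

If $\Pi_V\psi=0$, then $\|r_I-1\|^2\le2=2\varepsilon_V$. Otherwise, normalize $\Pi_V\psi$ to $\tilde\psi$ and define $\tilde r$ from it. Then $\|r_I-\tilde r_I\|^2\le\|\psi-\tilde\psi\|^2\le2\varepsilon_V$.

The density $\tilde r_V^2$ is constant on cells and zero elsewhere, so it is at most $e^h$. Its relative entropy with respect to the input law is therefore at most $h$. The input law is a product, so the chain rule and convexity bound the expected relative entropy of its $I$-marginal by $hp/m\le\delta$. Relative entropy dominates the squared Hellinger distance $\|\tilde r_I-1\|^2$. Lemmas 3 and 4 and (F1) now give

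$$
\overline{\mathbb E}\operatorname{NS}_{p^2}(\bar u\psi)=\overline{\mathbb E}\,\mathrm d(\psi,u_I)^2\lesssim\varepsilon+\delta. \tag{13}
$$

*Step 2: Most phases are predictable from the same messages.* Unconditionally, $I$ has the law of one block of a random $2m(2m-j)$-partition. Lemma 2 therefore gives messages $N_I(S_I)$ of polynomial length $h_1$ whose conditional expectations $\Gamma_I$ satisfy $\mathbb E_I\|f-\Gamma_If\|^2\le4\varepsilon+\delta$. By taking the best message for each $I$, we make $N_I$ depend on no other random set.

For fixed $R$, call a phase *predictable* if $\mathbb E_{I\sim_{p^2}R}\|\Gamma_Iu_I\|^2\ge1/2$. By (F2),

$$
\|u_I-\Gamma_Iu_I\|\le\|\psi-\Gamma_I\psi\|+\sqrt2\,\mathrm d(\psi,u_I).
$$

By (5), (13), and Markov's inequality, the members whose phase is not predictable have expected total weight $\lesssim\varepsilon+\delta$.

*Step 3: Predictable phases have few generators.* Define

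$$
\deg u=\sum_k(1-|\mathbb Eu_k|),\qquad d=\lceil4h_1\rceil+3,\qquad D_0=2d/p^2 .
$$

Then $\mathbb E_I|\mathbb Eu_I|\le e^{-p^2\deg u}$. Call a sequence of phases *dissociated* if every nontrivial product of its members, with exponents in $\{0,\pm1\}$, has degree at least $D_0$.

Suppose that $u^1,\ldots,u^d$ are predictable and dissociated. Put

$$
Z_I=\sum_{n\in\{0,\pm1\}^d}\Bigl|\mathbb E\prod_i(u_I^i)^{n_i}\Bigr| .
$$

Then $\mathbb E_IZ_I\le1+3^de^{-2d}\le2$. Write $\boldsymbol u=(u_I^1,\ldots,u_I^d)$. Use $e^{tx}\le\cosh t+x\sinh t$ for $|x|\le1$ and expand the product. For every $a\in\mathbb C^d$, this gives

$$
\mathbb E\exp\operatorname{Re}\langle\boldsymbol u,a\rangle\le e^{|a|^2/2}Z_I .
$$

For a level set $Q$ of $N_I$, take $a=\mathbb E[\boldsymbol u\mid Q]$. Jensen's inequality bounds the left side below by $\Pr(Q)e^{|a|^2}$. Hence $|a|^2\le2\log(Z_I/\Pr(Q))$. Averaging over $Q$ and $I$ gives

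$$
\frac d2\le\sum_i\mathbb E_I\|\Gamma_Iu^i_I\|^2\le2h_1+2\log2 ,
$$

which contradicts the choice of $d$.

A maximal dissociated sequence of predictable phases thus has fewer than $d$ members. Pad it with constants, and write its members as $e^{2\pi\mathrm i\theta_i}$ with $\theta_i$ additive. By maximality, every predictable $u_\xi$ has the form

$$
u_\xi=v_\xi\,e^{2\pi\mathrm i\,n_\xi\cdot\theta},\qquad n_\xi\in\{0,\pm1\}^d,\qquad\deg v_\xi<D_0 .
$$

Set $n_\xi=0$ for the other members.

*Step 4: Bound the noise sensitivity.* Put $q=\delta/D_0\le p^2$. For a predictable member, the corresponding coordinate of $L$ is $\sqrt w\,v\varphi$, where $\varphi=\bar u\psi$.

For $I\sim_qR$, estimate $v\varphi$ by $(\mathbb Ev_I)\,v_{R\setminus I}\,\mathbb E[\varphi\mid S_{R\setminus I}]$. This gives

$$
\operatorname{NS}_q(v\varphi)\le2\operatorname{NS}_q(\varphi)+2\mathbb E_I\bigl(1-|\mathbb Ev_I|^2\bigr)\le2\operatorname{NS}_{p^2}(\varphi)+4qD_0 .
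$$

Each other member contributes at most its weight. Apply (13) and Step 2. ∎

### D. Constructing the Additive Statistics

An *$\ell$-sketch* of a set $A$ is an observation

$$
Y=\bigl((\theta(S_A)+\nu)\bmod1,\ \ \sigma(S_A)+\nu'\bigr).
$$

Here $\theta,\sigma:\Omega_A\to\mathbb R^\ell$ are additive, $\mathbb E|\sigma-\mathbb E\sigma|^2\le\ell$, and the coordinates of $\nu,\nu'$ are independent and uniform on $[-1/\ell,1/\ell]$.

**Lemma 6.** *Some nomographic function $g$ of polynomial size satisfies $\|f-g\|^2\le C_0(\Delta_f(c)+\delta)$, where $C_0$ is an absolute constant.*

*Proof. Step 1: $L$ is nearly additive within small blocks.* Split each $B_i$ at random into $\lceil q^{-2}\rceil$ parts. Given $B_1,\ldots,B_j$, the parts inside $R$ form a random $r$-partition $C_1,\ldots,C_r$ of $R$, where $r\ge q^{-2}$ is polynomial.

Let $\mathsf P_i$ project onto additive functions of $S_{C_i}$, including constants, and put $\mathsf P=\prod_i\mathsf P_i$. This projection removes $L^{=J}$ exactly when two elements of $J$ share a block. That event has probability at most

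$$
\min\{1,|J|^2/r\}\le\min\{1,q|J|\}\le2\bigl(1-(1-q)^{|J|}\bigr).
$$

By Lemma 5, $\mathbb E\|L-\mathsf PL\|^2\lesssim\varepsilon+\delta$.

*Step 2: $L$ is nearly determined by short messages.* Apply Lemma 2 to the refined partition of $[K]$. By (6), the messages from $C_1,\ldots,C_r$ estimate $\Psi$ with expected error at most $4\varepsilon+\delta$.

Append to each message that block's contribution to $\theta$ modulo one, rounded to within $\delta/(rd)$ in each coordinate. The messages now determine $\mathsf U(\theta)$ to within $2\pi\delta$ in operator norm. They have polynomial length $h_2$. Let $\mathsf E_i$ be their conditional expectations, and put $\mathsf E=\prod_i\mathsf E_i$. Then $\mathbb E\|L-\mathsf EL\|^2\lesssim\varepsilon+\delta$.

Define $G_0=L$, $G_i=\mathsf E_i\mathsf P_iG_{i-1}$, and $G=G_r=\mathsf E\mathsf PL$. Put $b_i=\|G_i-\mathsf P_iG_{i-1}\|^2$. Since $b_i\le\|G_{i-1}\|^2-\|G_i\|^2$,

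$$
\sum_ib_i\le\|L\|^2-\|G\|^2=\|L-\mathsf PL\|^2+\|(1-\mathsf E)\mathsf PL\|^2\le3\|L-\mathsf PL\|^2+2\|L-\mathsf EL\|^2 .
$$

The same equality gives $\|L-G\|^2\le2(\|L\|^2-\|G\|^2)$. Therefore

$$
\mathbb E\Bigl[\|L-G\|^2+\sum_ib_i\Bigr]\lesssim\varepsilon+\delta. \tag{14}
$$

*Step 3: Project each block.* View $G_i$ and $X_i=\mathsf P_iG_{i-1}$ as functions of $S_{C_i}$ whose values are functions of the remaining inputs. Regard the space of these values as a real Hilbert space. Then $G_i$ takes at most $e^{h_2}$ values, $X_i$ is additive, and $\|X_i\|\le1$.

There is a linear map $\Lambda_i$ into $\mathbb R^{O(h_2)}$ that shrinks no distance between values of $G_i$ by more than a factor $2$, and that satisfies

$$
\mathbb E|\Lambda_i(X_i-G_i)|^2\le4b_i,\qquad\mathbb E|\Lambda_iX_i|^2\le4 .
$$

Indeed, a normalized Gaussian matrix fails each of the three requirements with probability at most $1/4$, by the Johnson–Lindenstrauss lemma [22] and Markov's inequality.

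Observe $Y_i=\Lambda_iX_i+\nu_i$, where the $\nu_i$ are independent noises of norm at most $\delta/r$. Choose the value of $G_i$ whose image is nearest to $Y_i$. Its distance from the true value is at most $4|Y_i-\Lambda_iG_i|$.

Let $\mathsf T_i$ be conditional expectation onto $Y_i$, acting on $(S_{C_i},\nu_i)$. We have shown that $\|G_i-\mathsf T_iG_i\|^2\lesssim b_i+\delta^2/r^2$. The operators taking $G_i$ to $G$ are contractions that commute with $\mathsf T_i$. The $\mathsf T_i$ are commuting projections, so

$$
\operatorname{mmse}(G\mid Y_1,\ldots,Y_r)\le\sum_i\|G-\mathsf T_iG\|^2\lesssim\sum_ib_i+\delta .
$$

Take $\sigma=(\Lambda_iX_i)_i$, together with $\theta$, and pad both with zeros. For a sufficiently large polynomial $\ell$, they define an $\ell$-sketch $Y$ of $R$ whose noise is small enough for the preceding bound and which determines $\mathsf U(\theta)$ to within $\delta$. Since $\Psi=\mathsf U(\theta)L$, (6) and (14) give

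$$
\mathbb E\operatorname{mmse}(f\mid Y,S_{R^c})\lesssim\varepsilon+\delta .
$$

*Step 4: Combine two halves.* Keeping only the terms from $V\subseteq R$ gives an $\ell$-sketch $Y_V$ of $V$. The pair $(Y_V,S_{V^c})$ determines $(Y,S_{R^c})$. For each $V$, retain the best sketch obtained in this way.

Since $V$ is uniform, some $V$ satisfies

$$
\operatorname{mmse}(f\mid Y_V,S_{V^c})+\operatorname{mmse}(f\mid Y_{V^c},S_V)\lesssim\varepsilon+\delta .
$$

With independent noises, the two conditional expectations commute. Hence $\operatorname{mmse}(f\mid Y_V,Y_{V^c})\lesssim\varepsilon+\delta$.

*Step 5: Make the decoder periodic and Lipschitz.* Concatenate the two sketches, and center the resulting $\sigma$. Put $\lambda=\delta/(4\ell)$, $\Phi=(\theta,\lambda\sigma)\in\mathbb R^{4\ell}$, and $\tilde\nu=(\nu,\lambda\nu')$.

Since $\mathbb E|\sigma+\nu'|^2\le4\ell$, we have $\lambda|\sigma+\nu'|<1/2$ except with probability at most $\delta$. On that event, $\Phi+\tilde\nu$ modulo one determines both sketches. Thus some periodic $\mathbb B$-valued $F_0$ satisfies $\mathbb E|f-F_0(\Phi+\tilde\nu)|^2\lesssim\varepsilon+\delta$.

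Set $F(x)=\mathbb EF_0(x+\tilde\nu)$. By Jensen's inequality, $F(\Phi)$ has no larger error. Comparing translates of the uniform density shows that $F$ is $2\ell^{3/2}/\lambda$-Lipschitz. Reduce each local term of $\Phi$ modulo one, and add zero coordinates until the dimension exceeds this constant. Finally, apply Lemma 1. ∎

### E. The Optimal Factor

We find a function within error about $4\varepsilon$ of $f$ whose own cut distortion is much smaller, and then apply Lemma 6 to it.

Fix an integer $n\ge1$. For $0\le t\le n$, let $\mathcal P_t$ be the partition generated by the first $t$ of $n$ independent uniform cuts. Let $\mathcal C(t,H)$ be the class of $\mathbb B$-valued functions of messages from the blocks of $\mathcal P_t$, with total message length at most $H$. Define

$$
e(t,H)=\mathbb E\min_{g\in\mathcal C(t,H)}\|f-g\|^2 .
$$

This is nondecreasing in $t$ and nonincreasing in $H$.

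By Lemmas 1 and 2, $e(n,H_n)\le4\Delta_f(c)+9\delta$ for some $1\le H_n=O(16^nh^2/\delta^3)$. Put $H_t=2^{n-t}H_n$ and $e_t=e(t,H_t)$. The sequence $e_t$ is nondecreasing, so some $t<n$ has $e_{t+1}-e_t\le e_n/n$.

Let $g$ and $g'$ be best approximations of $f$ in $\mathcal C(t,H_{t+1})$ and $\mathcal C(t+1,H_{t+1})$, with $g$ depending only on $\mathcal P_t$. Both have expected error at most $e_{t+1}$, and their average lies in $\mathcal C(t,H_t)$. The parallelogram identity gives

$$
\mathbb E\|g-g'\|^2\le4(e_{t+1}-e_t)\le4e_n/n .
$$

Cut number $t+1$ is independent of $g$, and $g'$ can be computed across it from a message of length $H_0$. Hence $\mathbb E\Delta_g(H_0)\le4e_n/n$.

Apply Lemma 6 to each $g$. We obtain a nomographic $\hat g$ of size $(H_0/\delta)^{O(1)}$ such that

$$
\mathbb E\|f-\hat g\|^2\le\Bigl(1+\frac\gamma8\Bigr)e_n+\Bigl(1+\frac8\gamma\Bigr)C_0\Bigl(\frac{4e_n}n+\delta\Bigr).
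$$

Choose $n$, depending only on $\gamma$, so that $4C_0(1+8/\gamma)/n\le\gamma/8$. The right side is then at most $(4+\gamma)\Delta_f(c)+O_\gamma(\delta)$. Fix a realization that meets this bound, and rescale $\delta$. This proves Theorem 1. ∎

## Appendix C. Proofs for Sections IV and V

### A. Proof of Theorem 2

*Step 1: Converse.* Fix a block code and a set $A$. Put $\boldsymbol y_A=\sum_{k\in A}\boldsymbol x_k+\boldsymbol z$. The codewords are independent given $U$, so their conditional variances add. The Gaussian entropy bound gives

$$
I(S_A^n;U,\boldsymbol y_A)\le\frac{bn}2\log(1+|A|P).
$$

Let $T$ be a uniform sample index, and put $W=(T,U,\boldsymbol y_A)$. Independence across samples implies

$$
I(S_{A,T};W)\le\frac b2\log(1+|A|P). \tag{15}
$$

In the two-party problem, both parties place their inputs at position $T$ and generate their other samples privately. The first party sends $W$. The second adds its codewords to $\boldsymbol y_A$, runs the decoder, and outputs estimate number $T$. This reproduces the joint law of a random sample and its estimate, which proves (1).

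*Step 2: Achievability.* Take $g$ of size $d$ from Theorem 1. Node $k$ sends $2\sqrt P\,\phi_k(S_k)$, repeated $r=\lceil d^3/(P\delta^2)\rceil$ times. This satisfies the peak constraint.

By averaging and scaling, the receiver obtains $\sum_k\phi_k(S_k)$ with noise of mean squared norm $d/(4Pr)$. Applying $F$ adds at most $\delta$ to the root mean squared error. The scheme uses $dr$ channel uses, and rescaling $\delta$ proves (2).

If $\Omega_k=[-1,1]$, Lusin's theorem gives continuous maps into $[-\frac12,\frac12]^d$ that differ from the $\phi_k$ on sets of probability at most $\delta/K$. Using them adds at most $4\delta$ to the MSE. ∎

### B. Proof of Theorem 3

Take a block code with distortion $D$, and project its estimates onto $\mathbb B$. Let $\bar f(s)$ be the mean of estimate number $T$ given that sample $T$ equals $s$. By Jensen's inequality, $\|f-\bar f\|^2\le D$.

For every cut, the simulation in Appendix C-A produces an output with conditional mean $\bar f(S)$. Run it $t$ times, conditionally independently given $S$, and average the outputs. Put $c=1+b\log(1+KP)$. By (15), the total information is at most $tc$, so $\Delta_{\bar f}(tc)\le1/t$.

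Apply (2) to $\bar f$, with $\gamma=1$ and accuracy $1/t$. The resulting code estimates $f$ with MSE arbitrarily close to $(\sqrt D+\sqrt{6/t})^2$ or smaller. Take $t$ to be a large multiple of $\delta^{-2}$, and let $D$ approach $D^\star(b,P)$. ∎

### C. Proof of Proposition 1

Use the simulation with $A=\{1\}$. It produces $W$ such that $I(\tau;W)\le\frac b2\log(1+P)$ and $(\tau,W)$ is independent of the other inputs. Therefore

$$
D\ge\frac{\Pr(\mathcal E)}N\sum_{a=1}^N\operatorname{mmse}(\tau_a\mid W).
$$

Pinsker's inequality gives $\operatorname{mmse}(\tau_a\mid W)\ge1-2I(\tau_a;W)$. The entries are independent, so $\sum_aI(\tau_a;W)\le I(\tau;W)$. ∎
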